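\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vs}{\varsigma}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{Exact convergence rates and a complete normality criterion\\ for Eulerian recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let the functions defined by
\[
P_n(v)=(\alpha(v)n+\gamma(v))P_{n-1}(v)+\beta(v)(1-v)P_{n-1}'(v)\qquad(n\ge1)
\]
have nonnegative coefficients, and let $\alpha(1)>0$. Hwang, Chern and Duh proved a central limit theorem for these coefficients, without a rate, when $\lambda:=-\beta(1)/\alpha(1)<\frac12$ and a variance constant is positive. We remove both conditions. We give a necessary and sufficient condition for asymptotic normality, and we find the exact order of the Kolmogorov distance whenever normality holds. The generic order is $n^{-1/2}$, $n^{-1/2}\log n$, $n^{3\lambda-3/2}$ or $(\log n)^{-3/2}$, according as $\lambda<\frac13$, $\lambda=\frac13$, $\frac13<\lambda<\frac12$ or $\lambda=\frac12$. When normality fails, we either identify the limit law or show that the fluctuations are tight. We also prove a local limit theorem under one explicit inequality on the unit circle.
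\end{abstract}

\section{Introduction}

The Eulerian polynomials count permutations by descents. They satisfy $P_n=(vn+1-v)P_{n-1}+v(1-v)P_{n-1}'$, and their coefficients are asymptotically normal. Hwang, Chern and Duh \cite{HCD} made this the model case of a theory of the \emph{Eulerian recurrence}
\begin{equation}\label{rec}
P_n(v)=(\alpha(v)n+\gamma(v))P_{n-1}(v)+\beta(v)(1-v)P_{n-1}'(v)\qquad(n\ge1),
\end{equation}
which they applied to several hundred combinatorial sequences. Write $\alpha,\beta,\gamma$ for the values of the three functions at $v=1$. We keep their standing assumptions throughout:
\begin{quote}
$\alpha(v),\beta(v),\gamma(v)$ and $P_0(v)$ have real coefficients and are analytic in $|v|\le1$; each $P_n$ is nonzero and has nonnegative coefficients; and $\alpha>0$.
\end{quote}
Define $X_n$ by $\E v^{X_n}=P_n(v)/P_n(1)$, and put
\[
\lambda:=-\frac\beta\alpha,\qquad \mu:=\frac{\alpha'(1)}{\alpha+\beta},\qquad
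\tau:=(1-2\lambda)\mu-\mu^2+\frac{\alpha''(1)-2\mu\beta'(1)}{\alpha},
\]
with the convention $\mu:=0$ if $\lambda=1$. For $\lambda<\frac12$ let $\sigma^2:=\tau/(1-2\lambda)$. The main theorem of \cite{HCD} (Theorem~1 there) says that if $\lambda<\frac12$ and $\sigma^2>0$, then $(X_n-\mu n)/(\sigma\sqrt n)$ tends to the standard normal law.

That theorem gives no rate. The rates $n^{-1/2}$ in \cite{HCD} are obtained family by family, by solving a partial differential equation and applying singularity analysis \cite{Bender,FS}. The cases $\lambda\ge\frac12$ and $\tau=0$ are treated there only for special families, and non-normality for $\lambda>\frac12$ is stated as an expectation. A systematic approach to local limit theorems is listed as an open problem.

Other results on rates also use special structure. Harper's method \cite{Harper} needs real roots. The martingale bounds of \"Ozdemir \cite{Ozdemir} and of Dedecker et al.\ \cite{DFHM} need an underlying Markov chain, whereas the weights in \eqref{rec} may have both signs. For P\'olya urns the transition at $\lambda=\frac12$ is classical \cite{BP,Janson}, and rates for some classes of urns appear in \cite{FGP,KN}. A second transition, at which the rate $n^{-1/2}$ breaks down, was discovered by Hwang \cite{Hwang} for search trees. Hitczenko \cite{Hit} classifies the limit laws of a different family, the Graham--Knuth--Patashnik recurrences with nonnegative parameters one of which vanishes.

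The closest work is that of Murahara and Tokumitsu \cite{MT}. They find the optimal rates in the central and local limit theorems for the elephant random walk, which is the case $\alpha(v)=\frac{1+\lambda}2+\frac{1-\lambda}2v$, $\beta(v)=-\lambda v$, $\gamma(v)=0$ of \eqref{rec}. Their proof uses the interlacing of roots and a tree representation, both particular to that walk.

We treat every recurrence \eqref{rec}. Let $V_n$ be the variance of $X_n$, let $\Phi$ be the standard normal distribution function, and let
\[
d_n:=\sup_{x}\bigl|\PP(X_n^*\le x)-\Phi(x)\bigr|,\qquad X_n^*:=(X_n-\E X_n)/\sqrt{V_n}.
\]
We shall see that $\tau\ge0$ when $\lambda\le\frac12$. The results are summarized below; $k\ge3$ is defined in Theorem~\ref{T1} and generically equals $3$.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
Range & Behavior of $X_n$ & Exact order of $d_n$\\ \hline
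$\lambda<\frac13$, $\tau>0$ & normal & $n^{-1/2}$\\
$\lambda=\frac13$, $\tau>0$ & normal & $n^{-1/2}\log n$ or $n^{-1/2}$\\
$\frac13<\lambda<\frac12$, $\tau>0$ & normal & $n^{-1/2}+n^{-k(1/2-\lambda)}$\\
$\lambda=\frac12$, $\tau>0$ & normal & $(\log n)^{-k/2}$\\
$\lambda>\frac12$ or $\tau=0$ & classified in Theorem~\ref{T3} & $V_n^{-1/2}$ whenever normal\\ \hline
\end{tabular}
\end{center}

The asymptotic transfers we use are those of \cite{HCD}, applied to cumulants. Exploiting a contraction on functions that vanish to high order is the idea behind the contraction method \cite{NR}. Majorants on shrinking discs come from the Cauchy--Kovalevskaya theorem. The use of $|\E e^{sX}|\le\E e^{X\Re s}$ to exclude degenerate exponents goes back to Marcinkiewicz; see also \cite{MS}.

\medskip\noindent\textbf{Notations.} We call $X_n$ \emph{asymptotically normal} if some affine normalization of it tends to the standard normal law. The letters $c,C,\delta$ denote positive constants that may change from line to line. Constants may depend on the recurrence and on fixed indices, but not on $n$.

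Two classical results are used. The first is the moment convergence theorem: if all moments converge, and the limits have an exponential generating function with positive radius of convergence, then the laws converge to the unique law with those moments. The second is Esseen's inequality \cite[\S XVI.3]{Feller}. Let $F$ be a distribution function with characteristic function $f$. Let $G$ have bounded variation, bounded derivative, the same limits as $F$ at $\pm\infty$, and Fourier--Stieltjes transform $\hat G$. Then
\[
\sup|F-G|\le\frac1\pi\int_{-T}^T\frac{|f(\xi)-\hat G(\xi)|}{|\xi|}\,d\xi+\frac{24\sup|G'|}{\pi T}\qquad(T>0).
\]

\section{A normal limit theorem with exact rate}\label{S2}

Let $Y_n:=X_n-\mu n$, with moment generating function $M_n(s):=\E e^{sY_n}$ and cumulants $\kappa_j=\kappa_j(n)$. Put $\nu_n:=n+\gamma/\alpha$, which is positive because $P_n(1)=\alpha\nu_nP_{n-1}(1)$. Define
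\begin{gather*}
b(s):=\frac{e^{-\mu s}\beta(e^s)(e^{-s}-1)}\alpha,\qquad
w(s):=\frac{e^{-\mu s}\alpha(e^s)}\alpha+\mu b(s),\\
g(s):=\frac{e^{-\mu s}\gamma(e^s)-\gamma w(s)}\alpha-\mu b(s).
\end{gather*}
Then \eqref{rec} becomes
\begin{equation}\label{M}
M_n=\Bigl(w+\frac g{\nu_n}\Bigr)M_{n-1}+\frac b{\nu_n}\,M_{n-1}'.
\end{equation}
Here $w(0)=1$, $g(0)=b(0)=0$ and $b'(0)=\lambda$. If $\lambda\ne1$, then $w'(0)=0$ and $w''(0)=\tau$. All the functions in \eqref{M} are analytic in one half-plane $\Re s<\delta_0$ with $\delta_0>0$. Each of $w,g,b$ is $e^{-\mu s}$ times a $2\pi i$-periodic function.

\begin{thm}[Exact rate]\label{T1}
Assume $\lambda\le\frac12$ and $\tau>0$. Then $V_n\sim\sigma^2n$ if $\lambda<\frac12$, and $V_n\sim\tau n\log n$ if $\lambda=\frac12$. If $\lambda>\frac13$, the limits $C_j:=\lim\kappa_j(n)/n^{j\lambda}$ exist for $j\ge3$; let $k\in[3,\infty]$ be the least $j$ with $C_j\neq0$. Put $c_k:=\max|\Phi^{(k)}|/k!$.
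\begin{enumerate}
\item[(i)] If $\lambda<\frac13$, then $d_n\asymp n^{-1/2}$.
\item[(ii)] If $\lambda=\frac13$, let $\theta:=w'''(0)+3\sigma^2b''(0)$. Then $d_n\sim c_3|\theta|\sigma^{-3}n^{-1/2}\log n$ if $\theta\ne0$, and $d_n\asymp n^{-1/2}$ if $\theta=0$.
\item[(iii)] If $\frac13<\lambda<\frac12$, then $d_n\sim c_k|C_k|\sigma^{-k}n^{-k(1/2-\lambda)}$ if $k(\frac12-\lambda)<\frac12$, and $d_n\asymp n^{-1/2}$ otherwise.
\item[(iv)] If $\lambda=\frac12$, then $k$ is finite and $d_n\sim c_k|C_k|(\tau\log n)^{-k/2}$.
\end{enumerate}
\end{thm}

Most of the normal examples with $\beta(v)\not\equiv0$ in \cite{HCD} have $\beta>0$. In that case the normalization used there can be kept.

\begin{cor}\label{C1}
If $\beta>0$ and $\sigma^2>0$, then $\sup_x|\PP(X_n\le\mu n+x\sigma\sqrt n)-\Phi(x)|\asymp n^{-1/2}$.
\end{cor}

\begin{thm}[Local limit theorem]\label{T2}
Assume $\lambda\le\frac12$, $\tau>0$ and
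\begin{equation}\label{aper}
\Bigl|\alpha(v)+\mu\beta(v)\frac{1-v}v\Bigr|<\alpha\qquad(|v|=1,\ v\ne1).
\end{equation}
Then, uniformly in $j\in\mathbb Z$,
\[
\sqrt{V_n}\,\PP(X_n=j)=\Phi'\Bigl(\frac{j-\E X_n}{\sqrt{V_n}}\Bigr)+O(d_n).
\]
\end{thm}

The proofs occupy the rest of this section. Sections~\ref{S21} and \ref{S22} make no assumption on $\lambda$ or $\tau$.

\subsection{Asymptotic transfer and an a priori bound}\label{S21}

\begin{lmm}\label{L1}
Let $x_n=(1+p/\nu_n)x_{n-1}+y_n$ with $p$ real. Below, $x$ denotes a real constant.
\begin{enumerate}
\item[(a)] Suppose $y_n=O(n^{q-1})$. Then $x_n=O(n^q)$ if $q>p$; $x_n=O(n^q\log n)$ if $q=p$; and $x_n=xn^p(1+O(n^{-1}))+O(n^q)$ if $q<p$.
\item[(b)] Suppose $y_n=y+O(n^{-\delta})$. Then, for some $\delta'>0$, $x_n=yn/(1-p)+O(n^{1-\delta'})$ if $p<1$, and $x_n=yn\log n+xn+O(n^{1-\delta'})$ if $p=1$.
\end{enumerate}
\end{lmm}
\begin{proof}
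For large $n_0$ we have $\pi_n:=\prod_{n_0<j\le n}(1+p/\nu_j)=cn^p(1+O(n^{-1}))$. Insert this in $x_n=\pi_n(x_{n_0}+\sum_{n_0<j\le n}y_j/\pi_j)$.
\end{proof}

For $f=\sum f_js^j$ put $\|f\|_r:=\sum|f_j|r^j$. This norm is submultiplicative, and Bernoulli's inequality gives
\begin{equation}\label{norm}
\|f\|_r+h\|f'\|_r\le\|f\|_{r+h}\qquad(h\ge0).
\end{equation}
Fix $r_0<\delta_0/2$.

\begin{lmm}\label{L2}
We have $\|M_n\|_{r_0}\le C^{n+1}$. Moreover, $w'(0)=0$ also when $\lambda=1$.
\end{lmm}
\begin{proof}
For $1\le j\le n$ and $r+r_0/n\le2r_0$, \eqref{M} and \eqref{norm} give $\|M_j\|_r\le C(1+n/j)\|M_{j-1}\|_{r+r_0/n}$. Hence $\|M_n\|_{r_0}\le C^n\binom{2n}n\|M_0\|_{2r_0}$. By Jensen's inequality, $\E X_n=O(n)$. If $\lambda=1$, then $\kappa_1(n)=(1+1/\nu_n)\kappa_1(n-1)+w'(0)+O(n^{-1})$. Lemma~\ref{L1}(b) now forces $w'(0)=0$.
\end{proof}

\subsection{Asymptotics of the cumulants}\label{S22}

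With $K_n:=\log M_n$, \eqref{M} reads
\begin{equation}\label{K}
K_n-K_{n-1}=\log w+\log\Bigl(1+\frac{g+bK_{n-1}'}{\nu_nw}\Bigr).
\end{equation}
The cumulant $\kappa_i(n-1)$ enters $bK_{n-1}'$ with the factor $\lambda s^i/(i-1)!+O(s^{i+1})$. With $\ell_j:=(\log w)^{(j)}(0)$, it follows that
\begin{equation}\label{kap}
\kappa_j(n)=\Bigl(1+\frac{j\lambda}{\nu_n}\Bigr)\kappa_j(n-1)+\ell_j+R_j(n),
\end{equation}
where $R_j(n)$ is a fixed linear combination of products
\begin{equation}\label{prod}
\nu_n^{-r}\kappa_{i_1}(n-1)\cdots\kappa_{i_h}(n-1),\qquad r\ge\max(h,1),\quad i_l<j,\quad i_1+\dots+i_h\le j.
\end{equation}

\begin{prop}\label{P1}
There are real constants $C_j$ for which the following hold.
\begin{enumerate}
\item[(a)] We have $\kappa_j=O(n)$ if $j\lambda<1$; $\kappa_j=O(n\log n)$ if $j\lambda=1$; and $\kappa_j=C_jn^{j\lambda}+O(n^{j\lambda-\delta})$ if $j\lambda>1$. In the last case, $\kappa_j=O(n)$ if $C_j=0$ and $\kappa_1,\dots,\kappa_{j-1}=O(n)$.
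\item[(b)] Suppose $w=1+O(s^\omega)$ with $\omega\ge2$. For $j<\omega$, $\kappa_j$ is $O(1)$, $O(\log^jn)$ or $C_jn^{j\lambda}+O(n^{j\lambda-\delta})$, according as $\lambda<0$, $\lambda=0$ or $\lambda>0$. Furthermore,
\[
\kappa_\omega=\begin{cases}\ell_\omega n/(1-\omega\lambda)+O(n^{1-\delta}),&\text{if }\omega\lambda<1;\\
\ell_\omega n\log n+C_\omega n+O(n^{1-\delta}),&\text{if }\omega\lambda=1.\end{cases}
\]
\end{enumerate}
\end{prop}
\begin{proof}
We use induction on $j$ and Lemma~\ref{L1}.

(a) If the lower cumulants are $O(n)$, then $\ell_j+R_j=O(1)$. This settles the case $j\lambda\le1$ and the last assertion. Now let $j\lambda>1$, and call an index $i_l$ in \eqref{prod} large if $i_l\lambda\ge1$. The product is $O(1)$ if no index is large. It is $O(n^{(j-1)\lambda-1}\log n)$ if exactly one is large, and $O(n^{j\lambda-2}\log^jn)$ if several are. Thus $\ell_j+R_j=O(n^{j\lambda-1-\delta})$.

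(b) Here $\ell_j=0$ for $j<\omega$. For $j\le\omega$, \eqref{prod} shows that $R_j$ is $O(n^{-1})$, $O(n^{-1}\log^{j-1}n)$ or $O(n^{(j-1)\lambda-1}+n^{j\lambda-2})$ in the three cases.
\end{proof}

Part (b) always applies with $\omega=2$, and $\ell_2=\tau$ when $\lambda\le\frac12$. This gives the variance asymptotics in Theorem~\ref{T1} and shows that $\tau\ge0$ for $\lambda\le\frac12$. It also shows that $R_2(n)\to0$ in this range.

Two refinements will be needed. If $\lambda<0$, then $R_2=O(n^{-1})$, and Lemma~\ref{L1}(a) applied to $V_n-\sigma^2n$ gives
\begin{equation}\label{neg}
\E X_n=\mu n+O(1),\qquad V_n=\sigma^2n+O(1).
\end{equation}
If $\lambda=\frac13$, then $\kappa_1/\nu_n=O(n^{-\delta})$ and $\kappa_2/\nu_n=\sigma^2+O(n^{-\delta})$. The coefficient of $s^3$ in \eqref{K} then gives $\ell_3+R_3=\theta+O(n^{-\delta})$, so that
\begin{equation}\label{third}
\kappa_3=\theta n\log n+O(n).
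\end{equation}

\subsection{Decay of the characteristic function}

For the rest of Section~\ref{S2}, assume $\lambda\le\frac12$ and $\tau>0$. Let $\vs_n:=\sqrt{V_n}$, so that $\vs_n\ge c\sqrt n$ for large $n$. By Proposition~\ref{P1}, $\E|Y_n|^l=O(\vs_n^l)$ for each $l$.

Choose $t_0\in(0,\pi]$ such that $|w(it)|<1$ for $0<|t|\le t_0$. This is possible because $\tau>0$, and then $|w(it)|\le e^{-ct^2}$ on $[-t_0,t_0]$. Condition \eqref{aper} says that we may take $t_0=\pi$.

\begin{lmm}\label{L3}
For all integers $l,D\ge0$, uniformly in $|t|\le t_0$,
\[
M_n^{(l)}(it)=O\bigl(\vs_n^l(1+|t|n/\vs_n)^{-D}\bigr).
\]
\end{lmm}
\begin{proof}
The case $D=0$ is the moment bound. Assume the claim for $D$ and all $l$. We may suppose that $x:=|t|n/\vs_n\ge1$.

Differentiate \eqref{M} $l$ times, and note that $w'(it)$ and $b(it)$ are $O(|t|)$. For $n/2\le j\le n$ we obtain
\[
M_j^{(l)}(it)-w(it)M_{j-1}^{(l)}(it)
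=O\Bigl(\vs_n^lx^{-D}\Bigl(\frac{|t|}{\vs_n}+\frac1{\vs_n^2}+\frac1n+\frac{|t|\vs_n}n\Bigr)\Bigr).
\]
Since $|t|\vs_n/n=t^2/x$ and $nt^2\ge cx^2$, the right side is $O(t^2\vs_n^lx^{-D-1})$. Iterating from $\lceil n/2\rceil$ to $n$ gives
\[
M_n^{(l)}(it)=O\bigl(\vs_n^l(e^{-cnt^2}+x^{-D-1})\bigr)=O(\vs_n^lx^{-D-1}).\qedhere
\]
\end{proof}

\subsection{One step of the recurrence}

Let $f_n(\xi):=\E e^{i\xi X_n^*}$ and $q_n:=(1+\lambda/\nu_n)\vs_{n-1}/\vs_n$.

\begin{lmm}\label{L4}
There is $n_0$ such that $0<q_n<1$ for $n>n_0$. For each $l\ge0$, the function
\[
\Delta_n(\xi):=f_n(\xi)-e^{-(1-q_n^2)\xi^2/2}f_{n-1}(q_n\xi)
\]
satisfies $\Delta_n^{(l)}(\xi)=O(n^{-3/2}(1+|\xi|)^3)$ on $\mathbb R$. If $\lambda<\frac12$, then also $\Delta_n^{(l)}(\xi)=O(n^{-3/2}(1+|\xi|)^{-D})$ for each $D$, uniformly for $\xi=O(n^{1/4})$.
\end{lmm}
\begin{proof}
Let $\psi_n(t):=f_n(\vs_nt)$ and $a:=\kappa_1(n)-\kappa_1(n-1)=O(1)$. By \eqref{M}, $\psi_n=A\psi_{n-1}+\nu_n^{-1}B\psi_{n-1}'$, where
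\[
A(t):=e^{-iat}\Bigl(w(it)+\frac{g(it)+\kappa_1(n-1)b(it)}{\nu_n}\Bigr),\qquad B(t):=-ie^{-iat}b(it).
\]
Each derivative of $A$ and $B$ is bounded on $\mathbb R$, uniformly in $n$. We have $B(0)=0$ and $B'(0)=\lambda$. Comparing Taylor coefficients at $0$ gives $A(0)=1$, $A'(0)=0$ and
\[
-A''(0)=V_n-(1+2\lambda/\nu_n)V_{n-1}=\tau+R_2(n).
\]
Hence
\[
\tau_n:=(1-q_n^2)V_n=-A''(0)-\lambda^2V_{n-1}/\nu_n^2\to\tau>0,
\]
which proves the assertion about $q_n$.

Put $t=\xi/\vs_n$, $E(t):=e^{-\tau_nt^2/2}$ and $F(\xi):=\psi_{n-1}(\xi/\vs_n)$. Taylor's formula gives
\[
\Delta_n(\xi)=(A-E)F(\xi)+\frac{\vs_n}{\nu_n}(B-\lambda tE)F'(\xi)
-\frac{\lambda^2\xi^2}{\nu_n^2}E\int_0^1(1-y)F''\Bigl(\xi+\frac{y\lambda\xi}{\nu_n}\Bigr)dy.
\]
As functions of $t$, both $A-E$ and $B-\lambda tE$ have bounded derivatives and vanish to second order at $0$. Also $(A-E)''(0)=O(V_n/n^2)$. Since $\vs_n\ge c\sqrt n$, the three multipliers of $F$, $F'$ and the integral are $O(n^{-3/2}(1+|\xi|)^3)$, and so is each of their $\xi$-derivatives.

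Each derivative of $F$ is bounded, by the moment bounds. If $\lambda<\frac12$, then Lemma~\ref{L3} and $\kappa_1=O(\vs_n)$ show that it is $O((1+|\xi|)^{-D})$ for every $D$ in the stated range.
\end{proof}

\subsection{An Edgeworth expansion}

Put $\epsilon_n:=n^\lambda/\vs_n$. Fix $m\ge3$; if $\lambda<\frac12$, require also that $m\eta>\frac12$, where $\eta:=\frac12-\lambda$. Let
\[
U_n(\xi)=1+\sum_{3\le j<m}a_{n,j}(i\xi)^j
\]
be the Taylor polynomial of degree $m-1$ of $e^{\xi^2/2}f_n(\xi)$. The $a_{n,j}$ are bounded.

\begin{prop}\label{P2}
Uniformly in $|\xi|\le t_0\vs_n$,
\[
f_n(\xi)-e^{-\xi^2/2}U_n(\xi)=O\bigl((n^{-1/2}+\epsilon_n^m)\,|\xi|(1+|\xi|)^{-3}\bigr).
\]
\end{prop}
\begin{proof}
Let $\mathcal Rh$ denote $h$ minus its Taylor polynomial of degree $m-1$, and let $Z_n:=\mathcal R(e^{\xi^2/2}f_n)$. The operator $\mathcal R$ commutes with dilations, so
\[
Z_n(\xi)=Z_{n-1}(q_n\xi)+\mathcal R(e^{\xi^2/2}\Delta_n)(\xi).
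\]
By Lemma~\ref{L4}, the last term is $O(n^{-3/2}|\xi|^mH(\xi))$ with $H(\xi)=e^{\xi^2/2}$; to see this, treat $|\xi|\le1$ and $|\xi|>1$ separately. If $\lambda<\frac12$ and $\xi=O(n^{1/4})$, we may take $H(\xi)=e^{\xi^2/2}(1+|\xi|)^{-m-2}$ instead.

Put $\xi_j:=\xi\prod_{j<l\le n}q_l$. Then $|\xi_j|\le|\xi|$ and $|\xi_j|\asymp|\xi|\epsilon_n/\epsilon_j$. Iteration gives
\begin{equation}\label{iter}
|Z_n(\xi)|\le C|\xi_{n_0}|^me^{\xi_{n_0}^2/2}+C\sum_{n_0<j\le n}j^{-3/2}|\xi_j|^mH(\xi_j).
\end{equation}

\emph{The case $\lambda<\frac12$.} Here $\epsilon_n\asymp n^{-\eta}$. Let $\delta=\min(\eta,\frac14)$ and $|\xi|\le n^\delta$. Then $\xi_j=O(j^\delta)$, so the second choice of $H$ is allowed in every term. Since $H(\xi_j)\le CH(\xi)$ and $m\eta>\frac12$,
\[
|Z_n(\xi)|\le C|\xi|^mH(\xi)\Bigl(n^{-m\eta}+\sum_{j\le n}j^{-3/2}(j/n)^{m\eta}\Bigr)\le Cn^{-1/2}|\xi|^mH(\xi).
\]
This is the claim for $|\xi|\le n^\delta$. For $n^\delta<|\xi|\le t_0\vs_n$, Lemma~\ref{L3} shows that both $f_n$ and $e^{-\xi^2/2}U_n$ are $O(|\xi|^{-D})$ for every $D$, which suffices.

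\emph{The case $\lambda=\frac12$.} Here $\epsilon_n\asymp(\log n)^{-1/2}$. For large $n$ and $j\le\sqrt n$ we have $\xi_j^2\le\frac23\xi^2$, because $\prod_{\sqrt n<l\le n}q_l^2\to\frac12$. Splitting the sum in \eqref{iter} at $\sqrt n$ gives
\[
e^{-\xi^2/2}|Z_n(\xi)|\le C\epsilon_n^m|\xi|^m\bigl(e^{-\xi^2/6}+n^{-1/5}\bigr).
\]
This proves the claim for $|\xi|\le\log^2n$. For larger $|\xi|$, Lemma~\ref{L3} gives $f_n(\xi)=O((|\xi|/\log n)^{-D})=O(|\xi|^{-D/2})$ for every $D$, which again suffices.
\end{proof}

Esseen's inequality with $T=t_0\vs_n$ now yields, uniformly in $x$,
\begin{equation}\label{edge}
\PP(X_n^*\le x)=\Phi(x)+\sum_{3\le j<m}(-1)^ja_{n,j}\Phi^{(j)}(x)+O(n^{-1/2}+\epsilon_n^m).
\end{equation}

\subsection{The critical case}

\begin{lmm}\label{L5}
If $\lambda=\frac12$, then $C_j\ne0$ for some $j\ge3$.
\end{lmm}
\begin{proof}
In this proof $m\ge1$ is a free parameter, and no constant depends on it. For $j\ge m$ put $Q_j(s):=\frac\tau2s^2j\log(j/m)$ and $N_j:=M_je^{-Q_j}$. Then $N_j=A_jN_{j-1}+\nu_j^{-1}B_jN_{j-1}'$ for $j>m$, where
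\[
A_j=e^{Q_{j-1}-Q_j}\Bigl(w+\frac{g+bQ_{j-1}'}{\nu_j}\Bigr),\qquad B_j=e^{Q_{j-1}-Q_j}\,b.
\]
Let $\Lambda:=\log(ej/m)$ and $r\le r_0\sqrt{m/j}$, so that $r\Lambda=O(1)$. We have
\[
Q_j-Q_{j-1}=\tfrac\tau2s^2\bigl(\Lambda+O(j^{-1})\bigr),\qquad
Q_{j-1}'/\nu_j=\tau s\bigl(\Lambda-1+O(\Lambda/j)\bigr).
\]
The main terms in $s^2$ therefore cancel in $A_j$, and
\[
1\le\|A_j\|_r\le1+C(r^3\Lambda+r/j),\qquad\|B_j\|_r\le r/2+Cr^2.
\]
By \eqref{norm}, $\|N_j\|_r\le\|A_j\|_r\|N_{j-1}\|_{r'}$ with $r':=r+(r/2+Cr^2)/\nu_j$.

Given $n\ge m$, start from $r_{(n)}:=\ve\sqrt{m/n}$ and set $r_{(j-1)}:=r_{(j)}'$. We have $\prod_{j<l\le n}(1+1/(2\nu_l))\le C\sqrt{n/j}$ and $\sum_{l>m}\sqrt{m/l}/\nu_l=O(1)$. For a small fixed $\ve$, downward induction thus gives $r_{(j)}\le2C\ve\sqrt{m/j}\le r_0\sqrt{m/j}$. Hence $\sum_{m<j\le n}(\|A_j\|_{r_{(j)}}-1)=O(m)$. Since $N_m=M_m$, Lemma~\ref{L2} gives $\|N_n\|_{r_{(n)}}\le C^m$.

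By Proposition~\ref{P1}, the Taylor coefficients of $x\mapsto N_n(x/\sqrt n)$ converge to those of
\[
m^{\tau x^2/2}\exp\Bigl(\sum_{j\ge1}C_jx^j/j!\Bigr).
\]
So this series has norm at most $C^m$ at radius $\ve\sqrt m$. If $C_j=0$ for all $j\ge3$, evaluation at $x=\ve\sqrt m$ gives $\tau\ve^2m\log m=O(m)$, which is false.
\end{proof}

\subsection{Proofs of Theorems \ref{T1} and \ref{T2}}

Since $X_n$ is an integer, the distribution function of $X_n^*$ is constant on intervals of length $V_n^{-1/2}$. Hence
\begin{equation}\label{lattice}
d_n\ge cV_n^{-1/2}\qquad\text{whenever }V_n\to\infty.
\end{equation}
Let $\kappa_j^*:=\kappa_j/\vs_n^j$. The $a_{n,j}$ are the Taylor coefficients of $\exp(\sum_{j\ge3}\kappa_j^*y^j/j!)$. Proposition~\ref{P1} gives the following estimates.
\begin{itemize}
\item If $\lambda\le\frac13$, then $\kappa_j^*=O(n^{-1/2})$ for all $j\ge3$, except that $\kappa_3^*$ is governed by \eqref{third} when $\lambda=\frac13$.
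\item If $\lambda>\frac13$, then $\kappa_j^*=(C_j+o(1))\epsilon_n^j$ for $j\ge3$. For $3\le j<k$ we have more precisely $\kappa_j^*=O(n^{-1/2})$ if $\lambda<\frac12$, and $\kappa_j^*=O(n^{-\delta})$ if $\lambda=\frac12$.
\end{itemize}
Take $m>k$ when $k$ is finite, and in case (ii) take $m>3$ and read $k=3$. Recall that $k<\infty$ in case (iv), by Lemma~\ref{L5}.

In the cases where the theorem asserts $d_n\asymp n^{-1/2}$, all the $a_{n,j}$ are $O(n^{-1/2})$, and \eqref{edge} and \eqref{lattice} apply. In the other cases $a_{n,k}\sim\kappa_k^*/k!$, and this term dominates both the other $a_{n,j}$ and the error in \eqref{edge}. Thus $d_n\sim c_k|\kappa_k^*|$. This proves Theorem~\ref{T1}. Corollary~\ref{C1} follows from \eqref{neg}, with the lower bound as in \eqref{lattice}.

For Theorem~\ref{T2}, take $t_0=\pi$ in Proposition~\ref{P2} and insert the result in
\[
\vs_n\PP(X_n=j)=\frac1{2\pi}\int_{-\pi\vs_n}^{\pi\vs_n}f_n(\xi)\,e^{-i\xi(j-\E X_n)/\vs_n}\,d\xi.
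\]
We have just seen that the $a_{n,j}$ and $n^{-1/2}+\epsilon_n^m$ are all $O(d_n)$. \qed

\section{The remaining limit laws}

We now treat every recurrence not covered by Theorem~\ref{T1}. Let $g_j$ and $b_j$ be the Taylor coefficients of $g$ and $b$ at $0$. Limits in the next theorem hold in distribution and with all moments.

\begin{thm}\label{T3}
Assume $\lambda>\frac12$ or $\tau=0$.
\begin{enumerate}
\item[(a)] If $\lambda<0$, then $\mu$ is an integer, and $Y_n$ tends to the integer-valued law with moment generating function $\exp(-\int_0^sg/b)$.
\item[(b)] If $\lambda>0$, then $Y_n/n^\lambda$ tends to a random variable $W$. Its moment generating function is the entire function $\Psi$ in \eqref{Psi} below, and $\log|\Psi(x)|\le C(1+|x|^{1/\lambda})$. If $W$ is normal or constant, then either $V_n=O(1)$, or $V_n\to\infty$ and $d_n\asymp V_n^{-1/2}$.
\item[(c)] If $\lambda=0$, then one of the following holds.
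\begin{itemize}
\item $b_2g_1\neq0$, and $Y_n/\log n$ tends to the (possibly reflected) Gamma law with moment generating function $(1-b_2x)^{-g_1/b_2}$.
\item $b_2=g_1=0\neq b_3g_2$, and $Y_n/\sqrt{\log n}$ tends to the law with moment generating function $(1-2b_3x^2)^{-g_2/(2b_3)}$.
\item $\beta(v)\equiv0$, $g_2\ne0$, $V_n\sim2g_2\log n$, and $d_n\asymp(\log n)^{-1/2}$.
\item None of these conditions on the coefficients holds, and $X_n-\E X_n$ is tight.
\end{itemize}
\end{enumerate}
\end{thm}

\begin{cor}[Normality criterion]\label{C2}
$X_n$ is asymptotically normal if and only if $V_n\to\infty$ and one of the following holds:
\begin{enumerate}
\item[(i)] $\lambda\le\frac12$ and $\tau>0$;
\item[(ii)] $\beta(v)\equiv0$;
\item[(iii)] $\lambda>\frac12$ and $V_n=O(n)$;
\item[(iv)] $0<\lambda\le\frac12$, $\tau=0$, and $W$ is normal or constant.
\end{enumerate}
The order of $d_n$ is given by Theorem~\ref{T1} in case (i), and it is $V_n^{-1/2}$ in the other cases.
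\end{cor}

Thus the non-normality expected in \cite{HCD} for $\lambda>\frac12$ holds whenever $\lim V_n/n^{2\lambda}\ne0$. Section~\ref{S43} shows that the exception (iii) does occur.

\subsection{Consequences of positivity}

\begin{lmm}\label{L6}
\begin{enumerate}
\item[(a)] If real random variables $Z_n$ have bounded cumulants of each order $j\ge2$, and their variances tend to $0$, then all these cumulants tend to $0$.
\item[(b)] Suppose that $K_n(s)=a_ns+L_n(\phi(s)+o(1))$ uniformly in a fixed disc around $0$. Here $a_n$ is real, $L_n\to\infty$, and $K_n$ and $\phi$ are analytic in the disc. If $\phi$ is not linear, then $\phi''(0)>0$, $V_n\sim\phi''(0)L_n$ and $d_n\asymp V_n^{-1/2}$.
\end{enumerate}
\end{lmm}
\begin{proof}
(a) Center $Z_n$. Its moments are bounded, and $(\E|Z_n|^j)^2\le\E Z_n^2\,\E Z_n^{2j-2}\to0$.

(b) From $|M_n(s)|\le M_n(\Re s)$ we get $\Re\phi(s)\le\phi(\Re s)$. If $\phi_js^j$ is the first nonlinear term of $\phi$, then $\phi_j\cos j\vartheta\le\phi_j\cos^j\vartheta$ for all $\vartheta$. The choice $\vartheta=\pi/j$ shows that $\phi_j>0$, and then $\vartheta=2\pi/j$ shows that $j=2$.

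Cauchy's estimates now give $V_n\sim\phi''(0)L_n$ and $K_n(s)=\kappa_1s+V_ns^2/2+O(V_n|s|^3)$ near $0$. Hence
\[
|f_n(\xi)-e^{-\xi^2/2}|\le CV_n^{-1/2}|\xi|^3e^{-\xi^2/4}\qquad(|\xi|\le c\sqrt{V_n}),
\]
where $f_n$ is the characteristic function of $X_n^*$. Apply Esseen's inequality and \eqref{lattice}.
\end{proof}

\begin{lmm}\label{L7}
Assume $\lambda>\frac12$ or $\tau=0$. If $\lambda>0$, then $w=1+O(s^\omega)$ for some $\omega\ge2$ with $\omega\lambda>1$. If $\lambda\le0$, then $w\equiv1$ and $\mu$ is an integer.
\end{lmm}
\begin{proof}
For $\lambda>\frac12$ take $\omega=2$. Otherwise, suppose that $w-1$ has a zero of finite order $\omega\ge3$ with $\omega\lambda\le1$. Then $\ell_\omega\neq0$. By Proposition~\ref{P1}, the variables $Y_n/|\kappa_\omega|^{1/\omega}$ have bounded cumulants and variance tending to $0$. Their $\omega$th cumulant has modulus $1$, contrary to Lemma~\ref{L6}(a). Finally, if $w\equiv1$, then $e^{\mu s}$ is $2\pi i$-periodic, so $\mu$ is an integer.
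\end{proof}

\subsection{The case $\lambda\ne0$}

We first solve \eqref{M} near $s=0$. If $\lambda<0$, put $\rho:=1$. If $\lambda>0$, let $\rho=1+O(s^\omega)$ be the power series solution of
\[
w\rho-b\rho'=1.
\]
It exists because its $j$th coefficient enters the equation with the factor $1-j\lambda$, which is nonzero for $j\ge\omega$. It converges because $b$ has a simple zero, so that $0$ is a regular singular point.

Substitution in \eqref{M} shows that $N_n:=\rho^nM_n$ satisfies $N_n=(1+\mathcal L/\nu_n)N_{n-1}$, where
\[
\mathcal L:=\hat b\,\frac d{ds}+\hat g,\qquad\hat b:=\rho b,\qquad\hat g:=\rho g+\nu_1b\rho'.
\]
The functions
\[
\chi(s):=\exp\Bigl(-\int_0^s\frac{\hat g}{\hat b}\Bigr),\qquad
u(s):=s\exp\int_0^s\Bigl(\frac\lambda{\hat b(x)}-\frac1x\Bigr)dx
\]
are analytic at $0$, and $\mathcal L(\chi u^m)=m\lambda\chi u^m$. Expand $M_0/\chi=\sum_{m\ge0}h_mu^m$, where $h_0=1$ and $h_m=O(C^m)$. Then, in a disc independent of $n$,
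\begin{equation}\label{exact}
M_n=\rho^{-n}\chi\sum_{m\ge0}h_mu^m\prod_{1\le j\le n}\Bigl(1+\frac{m\lambda}{\nu_j}\Bigr).
\end{equation}
If $\lambda<0$, the products with $m\ge1$ tend to $0$. So $M_n\to\chi$ coefficientwise, which proves (a).

Let $\lambda>0$, and define
\begin{equation}\label{Psi}
\Psi(x):=\sum_{m\ge0}\frac{\Gamma(\nu_1)}{\Gamma(\nu_1+m\lambda)}\,h_mx^m.
\end{equation}
By Stirling's formula, $\Psi$ is entire and obeys the bound in (b). Since $\omega\lambda>1$, we have $\rho(x/n^\lambda)^{-n}\to1$ coefficientwise. Hence \eqref{exact} gives $M_n(x/n^\lambda)\to\Psi(x)$ coefficientwise, and $Y_n/n^\lambda\to W$.

Let $G_n$ be a Gamma variable with shape $N:=\nu_{n+1}$. As $\E G_n^{m\lambda}=\Gamma(N+m\lambda)/\Gamma(N)$, formula \eqref{exact} can be written
\begin{equation}\label{gam}
M_n(s)=\rho(s)^{-n}\chi(s)\,\E\,\Psi\bigl(u(s)G_n^\lambda\bigr).
\end{equation}
This parallels the continuous-time embedding of urns \cite{AK}.

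Suppose now that $W$ is normal or constant, so that $\Psi(x)=\exp(C_1x+C_2x^2/2)$. The growth bound forces $C_2=0$ if $\lambda>\frac12$, and $C_1=0$ if $\lambda>1$. Hence $x:=C_1uN^{\lambda-1}$ and $y:=\frac12C_2u^2N^{2\lambda-1}$ are small, uniformly in $n$, when $s$ is small. We have
\[
\E\,\Psi(uG_n^\lambda)=\frac{N^N}{\Gamma(N)}\int_0^\infty e^{N(\log z-z+xz^\lambda+yz^{2\lambda})}\,\frac{dz}z.
\]
The function $\log z-z$ has a unique, nondegenerate maximum at $z=1$, and the perturbation is $O((|x|+|y|)(1+z))$. Move the path, near $z=1$, through the perturbed saddle point. The saddle-point method then shows that the expectation equals $\exp(NS(x,y)+O(1))$ uniformly, with $S$ analytic at $(0,0)$.

Expand $S$ in those of its arguments that tend to $0$ as $N\to\infty$. By \eqref{gam}, uniformly in a fixed disc,
\[
K_n(s)=\sum_iN^{p_i}\phi_i(s)+O(1),
\]
a finite sum with $1\ge p_1>p_2>\dots>0$ and analytic $\phi_i$ vanishing at $0$. In particular $V_n=O(n)$. If every $\phi_i$ is linear, then $V_n=O(1)$. Otherwise apply Lemma~\ref{L6}(b) to the first nonlinear $\phi_i$. This proves (b).

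\subsection{The case $\lambda=0$}

Here $w\equiv1$ and $b=O(s^2)$. By Proposition~\ref{P1}(b), each cumulant is bounded by a power of $\log n$. With $k_j:=\kappa_j/j!$, \eqref{K} therefore gives
\begin{equation}\label{kj}
k_j(n)-k_j(n-1)=\frac1{\nu_n}\Bigl(g_j+\sum_{2\le i\le j}(j-i+1)b_ik_{j-i+1}(n-1)\Bigr)+O(n^{-3/2}).
\end{equation}

\paragraph{$b_2\neq0$ and $g_1\ne0$.} Induction gives $k_j\sim g_1b_2^{j-1}(\log n)^j/j$, and hence the Gamma limit.

\paragraph{$b_2\ne0$ and $g_1=0$.} Then $\E Y_n$ is constant. Since $M_{j-1}$ is convex on the real axis, \eqref{M} implies for small real $s$ that
\[
M_j(s)\le\Bigl(1+\frac{g(s)}{\nu_j}\Bigr)M_{j-1}\Bigl(s+\frac{b(s)}{\nu_j+g(s)}\Bigr).
\]
Iterate this from a small fixed $s_n=s$ with $b_2s<0$. The successive arguments $s_j$ keep their sign, and $|s_j|-|s_{j-1}|\ge cs_j^2/\nu_j$. So $\sum_j|g(s_j)|/\nu_j=O(1)$, and $M_n(s)=O(1)$. Together with the constant mean, this gives $\E|Y_n|=O(1)$, and hence tightness.

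\paragraph{$b_2=0$.} Now $V_n=2g_2\log n+O(1)$, so we have tightness if $g_2=0$. Let $g_2\neq0$. If $b\equiv0$, then $K_n=g\log n+O(1)$ near $0$, and Lemma~\ref{L6}(b) applies.

Next let $b_3\ne0$. If $g_1\neq0$, then \eqref{kj} gives $k_3\sim\frac12b_3g_1\log^2n$, $k_2=O(\log n)$ and $k_j=O((\log n)^{(j+1)/2})$. Then $Y_n/(\log n)^{2/3}$ contradicts Lemma~\ref{L6}(a). So $g_1=0$, and induction gives
\[
k_{2j-1}=O((\log n)^{j-1}),\qquad k_{2j}\sim g_2(2b_3)^{j-1}(\log n)^j/j.
\]
This is the second limit law in (c). The next lemma excludes the only remaining possibility.

\begin{lmm}
If $\lambda=0$, $w\equiv1$ and $g_2\ne0$, then $b$ cannot have a zero of finite order $p\ge4$ at $0$.
\end{lmm}
\begin{proof}
Suppose it has. Let $\mathcal L:=b\,d/ds+g$, which is nilpotent modulo each power of $s$. For $T>0$ put $z:=1-e^{-T}$. Mix the laws of the $Y_n$ with the negative binomial weights $(1-z)^{\nu_1}z^n\nu_1\cdots\nu_n/n!$. Since $M_n=\prod_{j\le n}(1+\mathcal L/\nu_j)M_0$, the binomial theorem shows that the mixture has the moment series
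\begin{equation}\label{flow}
A(s):=e^{T\mathcal L}M_0(s)=\exp\Bigl(\int_0^Tg(s_t)\,dt\Bigr)M_0(s_T),
\end{equation}
where $ds_t/dt=b(s_t)$ and $s_0=s$. Differentiating in $T$ gives
\begin{equation}\label{J}
g(s)+b(s)A'(s)/A(s)=J(s_T),\qquad J:=g+bM_0'/M_0.
\end{equation}
The function $J$ has a zero of order $q\in\{1,2\}$ at $0$.

Put $r:=((p-1)|b_p|T)^{-1/(p-1)}$, $s=rx$ and $s_{tT}=ry_t$. As $T\to\infty$, the equation $dy_t/dt=Tb(ry_t)/r$ tends locally uniformly to $dy_t/dt=\pm y_t^p/(p-1)$. The limit equation has the solution
\[
y_t=x(1\mp tx^{p-1})^{-1/(p-1)}.
\]
So, for any $x_1<1$ and large $T$, the function \eqref{flow} is analytic in $|x|<x_1$. Being a moment generating function, it is then analytic in the whole strip $|\Re x|<x_1$. The left side of \eqref{J} is therefore meromorphic in this strip.

Since $p-1\ge3$, the polynomial $1\mp x^{p-1}$ has a non-real root. Take $x_1$ close to $1$. Choose a loop in the strip, based at a point with $0<|x|<x_1$, that encircles this root once and no other root. As $x$ runs along the loop, deform the time path from $t=0$ to $t=1$ in $\mathbb C$ so that it avoids the singular time $\pm x^{1-p}$.

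By continuous dependence of solutions on the equation, this continues $y_1$ analytically along the loop for all large $T$, uniformly close to its limit. On return, $y_1$ has been multiplied by $e^{-2\pi i/(p-1)}+o(1)$. Thus $J(ry_1)$ has been multiplied by $e^{-2\pi iq/(p-1)}+o(1)$, which is not $1$ because $q<p-1$. This contradicts \eqref{J}.
\end{proof}

The proof of Theorem~\ref{T3} is complete.

\begin{proof}[Proof of Corollary~\ref{C2}]
A tight sequence of lattice variables of span $1$ has atoms of mass bounded below, so it is not asymptotically normal. By the convergence of types theorem, neither is a sequence with a nondegenerate, non-normal limit law. For $\lambda>\frac12$, we showed that $V_n=O(n)$ if $W$ is normal or constant. Conversely, $V_n=O(n)$ makes $W$ constant. The corollary now follows from Theorems~\ref{T1} and \ref{T3}.
\end{proof}

\section{Applications}

\subsection{Combinatorial families: $\beta>0$}

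The following pairs from \cite{HCD} have $\beta>0$ and $\sigma^2>0$. The last column is the expression inside the modulus in \eqref{aper}, divided by $\alpha$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
$(\alpha(v),\beta(v))$ & $\mu$ & $v^\mu w(\log v)$\\ \hline
$(qv,v)$, $q>0$ & $q/(q+1)$ & $(1+qv)/(1+q)$\\
$(1+v,\,3+v)$ & $1/6$ & $(3+4v+5v^2)/(12v)$\\
$(1+v^2,\,1+v^2)$ & $1/2$ & $(1+v)(1+v^2)/(4v)$\\
$(v(1+v),\,v(1+v))$ & $3/4$ & $(1+v)(3+v)/8$\\
$(2(1+v),\,3+v)$ & $1/4$ & $(3+6v+7v^2)/(16v)$\\
$(1+3v,\,2v)$ & $1/2$ & $(1+v)/2$\\ \hline
\end{tabular}
\end{center}
Each entry is a probability generating function with two consecutive positive coefficients, so \eqref{aper} holds. The central and local limit theorems therefore hold with error $O(n^{-1/2})$ for \emph{every} admissible $\gamma(v)$ and $P_0(v)$.

Condition \eqref{aper} cannot simply be dropped. It fails only at $v=-1$ for $\alpha(v)=2v$, $\beta(v)=1+v$, $\gamma(v)=-v$, $P_0=1$. In that case $X_n\equiv n\pmod 2$.

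\subsection{P\'olya urns and the slow rates}

Take a tenable two-color urn with replacement matrix $(a_{ij})$, both row sums equal to $q>0$, and $a_{12},a_{21}>0$. Let $X_n$ count the draws of the first color. Then \eqref{rec} holds with $\alpha(v)=q+a_{21}(v-1)$ and $\beta(v)=(a_{21}-a_{11})v$. This gives
\[
\lambda=\frac{a_{11}-a_{21}}q,\qquad\mu=\frac{a_{21}}{a_{12}+a_{21}},\qquad w=e^{-\mu s}(1-\mu+\mu e^s).
\]
So $\tau=\mu(1-\mu)>0$ and \eqref{aper} holds. Theorems~\ref{T1} and \ref{T2} cover all such urns with $\lambda\le\frac12$.

At $\lambda=\frac13$ we find $\theta=4\mu(1-\mu)(1-2\mu)$. For example, the matrix with rows $(3,3)$ and $(1,5)$ gives
\[
d_n\sim\frac4{27\sqrt{2\pi}}\cdot\frac{\log n}{\sqrt n}.
\]
The elephant random walk has $\mu=\frac12$, so $\theta=0$. This explains why no such logarithm appears in the Kolmogorov rates of \cite{MT}.

The value $k=3$ occurs for every $\lambda\in(\frac13,\frac12]$. Take $\alpha(v)=1-p+pv$, $\beta(v)=-\lambda v$, $\gamma(v)=0$ and $P_0=1-y+yv$, where $0<p<1-\lambda$ and $0\le y\le1$. This describes a chain that steps up with probability $p+\lambda X_{n-1}/n$. All moments are affine in $y$, so $\kappa_3(n)$ is a cubic in $y$ with leading coefficient $2\prod_{j\le n}(1+\lambda/j)^3$. Hence $C_3$ is a cubic in $y$ with leading coefficient $2/\Gamma(1+\lambda)^3$, and it vanishes for at most three values of $y$.

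\subsection{Which non-normal laws occur}\label{S43}

Let $0<\lambda\le1$, and let $W\ge0$ be any random variable with $\log\E e^{xW}\le C(1+x^{1/\lambda})$ for $x\ge0$. Put
\[
P_n(v):=\int_0^\infty y^ne^{-y}\,\E e^{(v-1)Wy^\lambda}\,dy.
\]
These functions are analytic in $|v|\le1$ and have nonnegative coefficients. Integration by parts gives $P_n=nP_{n-1}-\lambda(1-v)P_{n-1}'$.

Here $X_n$ is Poisson with the random parameter $WG_n^\lambda$, where $G_n$ is an independent Gamma variable of shape $n+1$. Thus $X_n/n^\lambda\to W$. So the growth bound in Theorem~\ref{T3}(b) is the only restriction on nonnegative limits. The choice $W=1$ gives an asymptotically normal sequence with $V_n\asymp n^\lambda$, also when $\lambda>\frac12$.

\section{Extensions}

Section~\ref{S2} uses only the following facts about $\gamma(v)$: $\nu_n=n+O(1)$ is positive, $g(0)=0$, and $g$ obeys the analytic bounds used there. These persist if $\gamma(v)$ is replaced by a sequence $\gamma_n(v)$ that is analytic and uniformly bounded in a fixed disc of radius greater than $1$. The coefficients of the products \eqref{prod} then depend on $n$ but stay bounded. Hence Theorems~\ref{T1} and \ref{T2} and Corollary~\ref{C1} hold for such recurrences, with the same proofs.

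One example is OEIS A244312, where $\alpha(v)=\beta(v)=v$ and $\gamma_n(v)$ depends on the parity of $n$. Its differential equation is left unsolved in \cite{HCD}, where the rate $n^{-1/2}$ is announced on the basis of an explicit formula. That rate and a local limit theorem follow from the above after a shift of the index.

\section{Conclusions}

For Eulerian recurrences with $\alpha(1)>0$ and nonnegative coefficients, Corollary~\ref{C2} decides asymptotic normality and gives the exact order of the error whenever it holds.

Some questions remain. We give no rates for the non-normal limits, and in some of the tight cases we do not identify a limit. Condition \eqref{aper} is only sufficient for a local limit theorem, and for the elephant random walk the local error in \cite{MT} can be smaller than ours. Finally, the case $\alpha(1)=0$, which is also excluded from the proof in \cite{HCD}, is not considered.

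\begin{thebibliography}{99}
\small
\bibitem{AK} K.~B. Athreya and S.~Karlin. Embedding of urn schemes into continuous time Markov branching processes and related limit theorems. \emph{Ann. Math. Statist.}, 39:1801--1817, 1968.
\bibitem{BP} A.~Bagchi and A.~K. Pal. Asymptotic normality in the generalized P\'olya--Eggenberger urn model, with an application to computer data structures. \emph{SIAM J. Algebraic Discrete Methods}, 6:394--405, 1985.
\bibitem{Bender} E.~A. Bender. Central and local limit theorems applied to asymptotic enumeration. \emph{J. Combin. Theory Ser. A}, 15:91--111, 1973.
\bibitem{DFHM} J.~Dedecker, X.~Fan, H.~Hu and F.~Merlev\`ede. Rates of convergence in the central limit theorem for the elephant random walk with random step sizes. arXiv:2302.06311, 2023.
\bibitem{Feller} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications, Vol.~II}. Wiley, second edition, 1971.
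\bibitem{FGP} P.~Flajolet, J.~Gabarr\'o and H.~Pekari. Analytic urns. \emph{Ann. Probab.}, 33:1200--1233, 2005.
\bibitem{FS} P.~Flajolet and R.~Sedgewick. \emph{Analytic Combinatorics}. Cambridge University Press, 2009.
\bibitem{Harper} L.~H. Harper. Stirling behavior is asymptotically normal. \emph{Ann. Math. Statist.}, 38:410--414, 1967.
\bibitem{Hit} P.~Hitczenko. On limiting distributions of Graham, Knuth, Patashnik recurrences. arXiv:2502.13382, 2025.
\bibitem{Hwang} H.-K. Hwang. Second phase changes in random $m$-ary search trees and generalized quicksort: convergence rates. \emph{Ann. Probab.}, 31:609--629, 2003.
\bibitem{HCD} H.-K. Hwang, H.-H. Chern and G.-H. Duh. An asymptotic distribution theory for Eulerian recurrences with applications. \emph{Adv. in Appl. Math.}, 112:101960, 2020. arXiv:1807.01412.
\bibitem{Janson} S.~Janson. Functional limit theorems for multitype branching processes and generalized P\'olya urns. \emph{Stochastic Process. Appl.}, 110:177--245, 2004.
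\bibitem{KN} A.~Kuntschik and R.~Neininger. Rates of convergence for balanced irreducible two-color P\'olya urns. In \emph{Proceedings of ANALCO 2017}. SIAM, 2017.
\bibitem{MS} M.~Michelen and J.~Sahasrabudhe. Central limit theorems and the geometry of polynomials. arXiv:1908.09020, 2019.
\bibitem{MT} H.~Murahara and G.~Tokumitsu. Optimal rates in local and central limit theorems for the elephant random walk. arXiv:2610.35019, 2026.
\bibitem{NR} R.~Neininger and L.~R\"uschendorf. A general limit theorem for recursive algorithms and combinatorial structures. \emph{Ann. Appl. Probab.}, 14:378--418, 2004.
\bibitem{Ozdemir} A.~\"Ozdemir. Martingales and descent statistics. arXiv:1901.01719, 2019.
\end{thebibliography}

\end{document}
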